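# A short direct proof of the optimal three-size designs for group testing with unknown error rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Huang, Shedden and Wong (2017) determined the $D$- and $D_s$-optimal group testing designs when prevalence, sensitivity and specificity are all unknown. We derive both of their theorems from one pointwise inequality, proved by Rolle's theorem and convexity. Its equality case gives the support, the weights, the uniqueness of the designs, and the uniqueness of the roots that define the middle group sizes. No complete class theorem or equivalence theorem is used.

## 1. The theorem

Fix a prevalence $p_0\in(0,1)$, a sensitivity and a specificity $p_1,p_2\in(\frac12,1]$, and bounds $1\le x_L<x_U<\infty$. Put $q=1-p_0$. A group of size $x$ tests positive with probability
$$\pi(x)=p_1-(p_1+p_2-1)q^x .$$
The gradient of $\pi$ with respect to $(p_0,p_1,p_2)$ is
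$$f=(f_0,f_1,f_2)^{\mathsf T}=\bigl(x(p_1+p_2-1)q^{x-1},\ 1-q^x,\ -q^x\bigr)^{\mathsf T}.$$
A *design* $\xi$ is a finitely supported probability measure on $[x_L,x_U]$. Its information matrix is
$$M(\xi)=\int \frac{ff^{\mathsf T}}{\pi(1-\pi)}\,d\xi .$$
A design is *$D$-optimal* if it maximizes $\det M(\xi)$. It is *$D_s$-optimal* if it minimizes $(M(\xi)^-)_{11}$ among the designs for which $p_0$ is estimable, that is, for which $e_1=(1,0,0)^{\mathsf T}$ lies in the range of $M(\xi)$.

As in [1], we use the variable $a=q^{x-x_L}\in[r,1]$, where $r=q^{x_U-x_L}$, and the constants
$$\kappa=(p_1+p_2-1)q^{x_L},\qquad c=\frac{p_1}{\kappa}>1,\qquad \delta=\frac{1-p_1}{p_1}\ge0,\qquad \Delta_0=\frac{r\log r}{1-r}.$$
Define
$$\sigma(a)=\sqrt{(c-a)(\delta c+a)},\qquad H(a)=\Delta_0(1-a)-a\log a,$$
and let $L$ be the affine function that agrees with $\sigma$ at $r$ and $1$.

On $[r,1]$ the function $\sigma$ is positive and concave, being the square root of a positive concave quadratic. The function $H$ is strictly concave and vanishes at $r$ and $1$, so it is positive between them. Consider the equations
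$$\text{(D)}\quad \frac{H'}{H}=\frac{\sigma'}{\sigma},\qquad\qquad \text{(S)}\quad \frac{H'}{H}=\frac{\sigma'+L'}{\sigma+L}.$$

**Theorem** ([1], Theorems 2 and 3). *Each of (D) and (S) has exactly one root $b\in(r,1)$. For such a root, consider the three group sizes*
$$x_L,\qquad x_L+\frac{\log b}{\log q},\qquad x_U .$$

1. *If $b$ solves (D), the design with equal weights on these sizes is the unique $D$-optimal design.*
2. *If $b$ solves (S), the design on these sizes with weights*
$$w_1:w_2:w_3=\sigma(1)(b-r):\sigma(b)(1-r):\sigma(r)(1-b)\tag{1}$$
*is the unique $D_s$-optimal design.*

To match this with the form printed in [1], note that the functions called $\Delta_1$ and $\Delta_2$ there are $L/\sigma$ and $L'/\sigma$, and that
$$\frac{H'}{H}=\frac1a\left(1+\frac{1+\Delta_0/a}{\log a-\Delta_0(1/a-1)}\right),\qquad \frac{2\sigma'}{\sigma}=\frac1{\delta c+a}-\frac1{c-a}.$$
So multiplying (D) by $2$ and (S) by $2(1+\Delta_1)$ gives exactly the two equations of [1, Lemma 1]. Also $\pi(1-\pi)=\kappa^2\sigma^2$, so the three terms in (1), multiplied by $\kappa q^{x_L}$, are the numbers $Q_i^{1/2}$ of [1, Lemma 2].

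## 2. Previous work and what is new

The theorem is due to Huang, Huang, Shedden and Wong [1]. Later work adds costs to the model [2], and computes designs numerically for further criteria [3]. The simplest proof known to me is the original one, which has these stages.

- It verifies the hypotheses of the Yang–Stufken complete class theorem [4] through a five-level recursion of derivatives of quotients. This reduces the problem to three-point designs containing $x_L$.
- It obtains uniqueness for $D$ from a theorem of Hu, Yang and Stufken [5].
- It obtains uniqueness for $D_s$ from an estimability argument, a Lagrange multiplier computation of the weights, the equivalence theorem, and a Chebyshev system property.
- It shows that $x_U$ is a support point by differentiating a determinant and combining four inequalities. It then differentiates again to locate the middle point. For $D_s$, these two steps are omitted as similar.

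**What is new is the proof, which bypasses these stages.** We start from an arbitrary root of (D) or (S) and show directly that its design beats every other design. No optimization over support points or weights is needed, and both criteria are treated together and in full. The key observation is that the relevant interpolating functions are convex, while $\sigma$ is concave. This fixes a sign at each endpoint, and a parity count then gives the global inequality.

This order of argument also supplies a step that [1] does not spell out. There, uniqueness of the roots is inferred from uniqueness of the designs. That inference requires every root to give an optimal design, which is what we prove.

The tools are classical. Bounding a sum of squared Lagrange functions goes back to Fejér [6]. Certifying a design by a pointwise bound is the easy direction of the theory of Elfving [7] and Kiefer and Wolfowitz [8, 9]. Counting zeros is standard in design theory [10], and the five-zero bound in Lemma 1 corresponds to the Chebyshev property used in [1]. Here it follows from three derivatives. None of these works is needed to check the proof.

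## 3. Proof

On $(0,\infty)$, let
$$V=\operatorname{span}\{1,\ a,\ a\log a\},$$
and let $W$ be the span of the products of two elements of $V$:
$$W=\operatorname{span}\{1,\ a,\ a^2,\ a\log a,\ a^2\log a,\ a^2\log^2a\}.$$
Zeros are always counted with multiplicity.

**Lemma 1.** *A nonzero $y\in V$ is convex or concave and has at most two zeros. A nonzero $\psi\in W$ has at most five zeros.*

*Proof.* The first claim holds because $y''$ is a constant multiple of $1/a$. For the second, the operator $\psi\mapsto a^2\psi'''$ kills $1,a,a^2$ and sends
$$a\log a\mapsto-1,\qquad a^2\log a\mapsto 2a,\qquad a^2\log^2a\mapsto 4a\log a+6a.\tag{2}$$
It therefore maps $W$ into $V$. If $\psi$ has six zeros, then $a^2\psi'''$ has three by Rolle's theorem, and so vanishes identically. Then $\psi$ is a polynomial of degree at most two with six zeros, so $\psi=0$. ∎

Fix $b\in(r,1)$ and call $(a_1,a_2,a_3)=(1,b,r)$ the *nodes*. By Lemma 1, evaluation at the nodes is a bijection from $V$ to $\mathbb R^3$. In particular, every element of $V$ that vanishes at $r$ and $1$ is a multiple of $H$. Define a basis $u_1,u_2,u_3$ of $V$ by
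$$u_i(a_i)=\sigma(a_i),\qquad u_i(a_j)=0\quad(j\ne i),$$
and put $u=u_1-u_2+u_3$.

**Lemma 2.** *On $[r,1]$ we have*
$$u_1^2+u_2^2+u_3^2\le\sigma^2\quad\text{if $b$ solves (D)},\qquad\qquad u^2\le\sigma^2\quad\text{if $b$ solves (S)}.$$
*In each case equality holds exactly at the nodes.*

*Proof.* Let $\psi$ be the right side minus the left side. Then $\psi\in W$, and $\psi$ vanishes at the nodes.

*The middle node.* In case (D), $u_2$ is a multiple of $H$ and equals $\sigma$ at $b$, so (D) says that $u_2'(b)=\sigma'(b)$. In case (S), $L-u$ is a multiple of $H$ and equals $L+\sigma$ at $b$, so (S) says that $u'(b)=-\sigma'(b)$. In both cases $\psi'(b)=0$.

*The endpoints.* Let $i\in\{1,3\}$. Put $y=u_i$ in case (D) and $y=u$ in case (S). Then $y(a_i)=\sigma(a_i)$ and
$$\psi'(a_i)=2\sigma(a_i)\,(\sigma-y)'(a_i).$$
The function $y$ is positive at $a_i$, nonnegative at the other endpoint, and nonpositive at $b$. It is therefore not concave, so it is convex by Lemma 1. Thus $\sigma-y$ is concave, positive at $b$ and zero at $a_i$. It follows that
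$$\psi'(r)>0>\psi'(1).$$

*Parity.* Since $\psi$ is positive just inside both endpoints, it has an even number of zeros in $(r,1)$. By Lemma 1 this number is at most $5-2=3$, and hence at most $2$. The double zero at $b$ accounts for both. So $\psi>0$ on $(r,b)\cup(b,1)$. ∎

**Proof of the theorem.** Regard designs as measures on $[r,1]$, and write
$$\langle y,z\rangle_\xi=\int\frac{yz}{\sigma^2}\,d\xi,\qquad \|y\|_\xi^2=\langle y,y\rangle_\xi .$$
Then $\kappa^2M(\xi)$ is the Gram matrix of
$$f_0=\frac{\kappa}{q}\left(x_La+\frac{a\log a}{\log q}\right),\qquad f_1=1-q^{x_L}a,\qquad f_2=-q^{x_L}a .$$
These functions form a basis of $V$, and $f_1,f_2$ span the affine functions.

Rolle's theorem, applied to $H/\sigma$ and to $H/(\sigma+L)$, shows that (D) and (S) have roots in $(r,1)$.

*Part 1.* Let $b$ be any root of (D), let $\xi$ be any design, and put $G=(\langle u_i,u_j\rangle_\xi)_{i,j}$. By change of basis, $\det M(\xi)$ is $\det G$ times a positive constant independent of $\xi$. The arithmetic–geometric mean inequality for the eigenvalues of $G$, followed by Lemma 2, gives
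$$3(\det G)^{1/3}\le\operatorname{tr}G=\int\frac{u_1^2+u_2^2+u_3^2}{\sigma^2}\,d\xi\le1 .$$
The second inequality is an equality exactly when $\xi$ is concentrated on the nodes. In that case $G=\operatorname{diag}(w_1,w_2,w_3)$, where $w_i=\xi(\{a_i\})$, and the first is an equality exactly when $w_1=w_2=w_3$. So the stated design is the unique $D$-optimal design.

*Part 2.* Let $b$ be any root of (S). We use the usual least squares formula
$$\min_{z_1=1}z^{\mathsf T}Mz=\begin{cases}1/(M^-)_{11}&\text{if $e_1$ is in the range of $M$,}\\ 0&\text{otherwise.}\end{cases}$$
(If $Mh=e_1$, then $(M^-)_{11}=h^{\mathsf T}Mh=h_1$, and Cauchy–Schwarz shows that $z=h/h_1$ is a minimizer. Otherwise $\ker M$ contains a vector with $z_1=1$.)

So the $D_s$-criterion is to maximize $\min_\ell\|f_0-\ell\|_\xi^2$, where $\ell$ ranges over affine functions. The function $u$ changes sign twice, so it is not affine. It is therefore a nonzero multiple of $f_0$ plus an affine function, and we may replace $f_0$ by $u$ in the criterion. By Lemma 2,
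$$\min_\ell\|u-\ell\|_\xi^2\le\|u\|_\xi^2=\int\frac{u^2}{\sigma^2}\,d\xi\le1 .$$
The second inequality is an equality exactly when $\xi$ is concentrated on the nodes. The first is an equality exactly when $\langle u,1\rangle_\xi=\langle u,a\rangle_\xi=0$. For a design on the nodes, with $t_i=w_i/\sigma(a_i)$, these conditions read
$$t_1-t_2+t_3=0,\qquad t_1-bt_2+rt_3=0 .$$
They say that $t_1:t_2:t_3=(b-r):(1-r):(1-b)$, which is (1). So the stated design is the unique $D_s$-optimal design.

*Uniqueness of the roots.* In each part, $b$ was an arbitrary root and turned out to be the middle support point of the unique optimal design. Hence each equation has only one root. ∎

The remark in [1] that a wider range of group sizes strictly improves both criteria also follows. After widening, the old optimal design is still available but misses an endpoint, so it is no longer optimal.

## 4. Supplement: the complete class theorem

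Theorem 1 of [1] serves there as a step towards the theorem above. We did not need it, but it too follows quickly from Lemma 1. The idea of increasing one moment while fixing the others comes from the complete class literature [4, 11].

**Proposition** ([1], Theorem 1). *For every design $\xi$ there is a design $\eta$, with at most two support points other than $x_L$, such that $M(\eta)-M(\xi)$ is nonnegative definite.*

*Proof.* Put $g=(a\log a,\ a,\ 1)^{\mathsf T}$ and $E=\operatorname{diag}(1,0,0)$. For a finitely supported measure $\mu\ge0$ on $[r,1]$, let $N(\mu)=\int gg^{\mathsf T}\sigma^{-2}\,d\mu$. These matrices form a convex cone $K$. Those coming from designs form a compact set, the convex hull of a compact curve.

Take the largest $t\ge0$ for which $N(\xi)+tE=N(\eta)$ for some design $\eta$. By change of basis, $M(\eta)-M(\xi)$ is nonnegative definite.

Since $\sigma^2$ is a quadratic polynomial, the lower right $2\times2$ block of $N(\mu)$ determines the total mass of $\mu$. So any $\mu$ with $N(\mu)=N(\eta)+sE$ is a design. By maximality of $t$, the ray $\{N(\eta)+sE:s>0\}$ misses $K$. Separating these two convex sets gives a symmetric matrix $B\ne0$ with $\operatorname{tr}(BN)\ge0$ on $K$ and $\operatorname{tr}(BN)\le0$ on the ray.

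Let $\psi=g^{\mathsf T}Bg\in W$. It is nonzero, because the six functions spanning $W$ have different growth rates at infinity. Taking point masses for $\mu$ shows that $\psi\ge0$ on $[r,1]$. Letting $s\to0$ shows that $\psi$ vanishes on the support of $\eta$. Letting $s\to\infty$ shows that $B_{11}\le0$.

Suppose that $\eta$ has three support points in $[r,1)$. At least two of them are interior and so are multiple zeros of $\psi$. Thus $\psi$ has five zeros in $[r,1)$.

- If $B_{11}<0$, then $\psi(a)\to-\infty$ as $a\to\infty$. Since $\psi(1)\ge0$, there is a sixth zero in $[1,\infty)$, contrary to Lemma 1.
- If $B_{11}=0$, then $a^2\psi'''$ is affine by (2). It has two zeros by Rolle's theorem, so it vanishes identically. Then $\psi$ is a nonzero polynomial of degree at most two with five zeros, which is impossible.

So $\eta$ has at most two support points other than $a=1$, which corresponds to $x_L$. ∎
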